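\documentclass[manuscript,nonacm]{acmart}

\usepackage{mathtools}

\newcommand{\E}{\mathbb E}
\newcommand{\NS}{\operatorname{NS}}
\newcommand{\avgD}{\overline{\Delta}}

\title[Bounded Indistinguishability without Symmetry]{Bounded Indistinguishability without Symmetry: Erasure Smoothing and the Limits of Perfect Privacy}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Two distributions over $\{0,1\}^n$ are $k$-wise indistinguishable if they agree on every set of $k$ coordinates. Such a pair is a secret sharing scheme with one-bit shares and perfect privacy. We ask how large $k$ can be if $t$ shares must reveal the secret with high probability. For symmetric pairs, Williamson showed that $k$ cannot be linear in $n$ when $t/n$ is bounded away from $1$. For error-free reconstruction, Bogdanov, Guo and Komargodski showed that $k<n/2$ as soon as $t<n$. We remove both restrictions.

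First, for every $k$-wise indistinguishable pair, the average distance between the $t$-wise marginals is exponentially small once $k/n$ exceeds $1-\sqrt{1-t/n}$ by a constant. Perfect privacy alone therefore forces a linear gap between the two thresholds, although statistical privacy is known not to. Second, the barrier at $n/2$ disappears when a negligible reconstruction error is allowed. For an absolute constant $c>0$, we construct one-bit shares that are perfectly private against $n-O(n^{1-c}r^c)$ parties and survive the loss of any $r$ of them. Together these results show that, for a random $\rho$ fraction of the shares, the optimal relative privacy threshold is $1-(1-\rho)^{\Theta(1)}$, uniformly in $0<\rho<1$. The upper bound represents a statistical test as a quadratic form and truncates its spectrum. The construction uses polynomials that are far more sensitive to noise, in the $L^1$ sense, than their degree would allow in $L^2$.
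\end{abstract}

\begin{document}
\maketitle

\section{Introduction}
Let $\mu$ and $\nu$ be probability distributions over $\{0,1\}^n$. For $S\subseteq[n]$, write $\mu_S$ and $\nu_S$ for their marginals on $S$, and write $\Delta$ for statistical distance. The pair is \emph{$(k,\delta)$-wise indistinguishable} if $\Delta(\mu_S,\nu_S)\le\delta$ whenever $|S|\le k$, and \emph{$k$-wise indistinguishable} if this holds with $\delta=0$.

We study how soon after $k$ the marginals can separate. One particular set of size $k+1$ can always separate perfectly, by a parity. The quantity of interest is therefore the average
\[
    \avgD_t(\mu,\nu):=\binom nt^{-1}\sum_{|S|=t}\Delta(\mu_S,\nu_S).
\]
If $\mu$ and $\nu$ are symmetric, meaning invariant under permutations of the coordinates, then all terms are equal and $\avgD_t$ is the usual $t$-wise statistical distance. We make no symmetry assumption.

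\paragraph{Cryptographic motivation.}
Following Bogdanov, Ishai, Viola and Williamson~\cite{BIVW}, a dealer can share a secret bit among $n$ parties by drawing a string from $\mu$ or from $\nu$ and handing out one bit to each party. Coalitions of size $k$ learn nothing precisely when the pair is $k$-wise indistinguishable, and the parties in $S$ can recover the secret with advantage $\Delta(\mu_S,\nu_S)$. Bounded indistinguishability is thus the study of ramp secret sharing with the shortest possible shares, perfect privacy, and reconstruction that may err. The basic question about this model is which pairs of thresholds $(k,t)$ it admits.

\paragraph{Prior work.}
For symmetric pairs the question is well understood. Bogdanov, Mande, Thaler and Williamson~\cite{BMTW} treated $t\le n/64$, Huang and Viola~\cite{HV} obtained related bounds, and Williamson~\cite{Wil21} treated $t=k+1$. Recently, Williamson~\cite{Wil26} used Hahn polynomials to determine the largest possible distance, up to polynomial factors, for all $k<t<n$. In particular, it is $e^{-\Omega(n)}$ whenever $k=\kappa n$ and $t=\rho n$ for constants $0<\kappa<\rho<1$. These proofs reduce a test to a function of the Hamming weight. Their conclusion fails for general pairs, since linear codes give schemes in which both $k$ and $n-t$ are linear in $n$~\cite{CCGHV}.

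For general pairs, the known limitations assume that reconstruction never errs. If the shares lie in an alphabet of size $q$, Cascudo, Cramer and Xing~\cite{CCX}, extending a result of Kilian and Nisan, proved that $q\ge(n-k+1)/(t-k)$. Bogdanov, Guo and Komargodski~\cite{BGK} proved that $q\ge(t+1)/(t-k)$ for $1<k<t<n$. For one-bit shares the latter bound reads
\begin{equation}
\label{eq:BGK}
    k\le\frac{t-1}{2}.
\end{equation}
So an error-free scheme that tolerates even one absent party cannot be private against half of the parties.

In the other direction, Lin, Cheraghchi, Guruswami, Safavi-Naini and Wang~\cite{LCGSW} allowed a negligible error in both privacy and reconstruction. They showed that one-bit shares then achieve $k=\kappa n$ and $t=\rho n$ for all constants $\kappa<\rho$.

Bounded indistinguishability lies between these two models, and to our knowledge it was not known which one it resembles. It was consistent with the results above that every $\kappa<\rho$ is achievable with perfect privacy. It was also consistent with them that no $\kappa>1/2$ is achievable with $\rho<1$.

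\paragraph{Our contribution.}
We rule out both possibilities. The first theorem is an upper bound for arbitrary pairs. We write $\binom n{\le s}:=\sum_{j\le s}\binom nj$.

\begin{theorem}
\label{thm:upper}
Let $\mu,\nu$ be $(k,\delta)$-wise indistinguishable distributions on $\{0,1\}^n$. Let $1\le t\le n$ and put
\[
    k_0:=n-\sqrt{n(n-t)}.
\]
Then, for every integer $s$ with $k_0\le s\le k$,
\[
    \avgD_t(\mu,\nu)
    \le
    3\exp\!\left(-\frac{(s-k_0)^2}{16s}\right)
    +2\sqrt{\delta}\,\binom n{\le s}^{1/4}.
\]
\end{theorem}

When $\delta=0$ one takes $s=k$. If $k=\kappa n$ and $t=\rho n$ for constants with $\rho<2\kappa-\kappa^2$, then all but an exponentially small fraction of the $t$-wise marginals are exponentially close. In this range, the conclusion of~\cite{Wil26} needs no symmetry. In the same range, the privacy error in~\cite{LCGSW} cannot be removed: it must be $\Omega(2^{-n/2})$ in any scheme. When $t=o(n)$ we have $k_0=(1+o(1))t/2$. So the factor of two in~\eqref{eq:BGK} persists there, asymptotically, even if one asks only for advantage $e^{-o(t)}$ on an average set.

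For $t$ near $n$, Theorem~\ref{thm:upper} leaves room for $k$ far above $n/2$. The second theorem shows that this room can be used.

\begin{theorem}
\label{thm:lower}
Let $c=1/80$. There is an absolute constant $C\ge2$ such that the following holds for all integers $1\le r<n$ and
\[
    0\le k\le n-Cn^{1-c}r^{c}.
\]
There are $k$-wise indistinguishable distributions $\mu,\nu$ on $\{0,1\}^n$ and disjoint sets $A,B\subseteq\{0,1\}^n$ such that
\[
    \mu(A)\ge1-2^{-n^c},
    \qquad
    \nu(B)\ge1-2^{-n^c},
\]
and any two distinct strings of $A\cup B$ differ in more than $r$ positions. In particular, $\Delta(\mu_S,\nu_S)\ge1-2^{1-n^c}$ for every $S$ with $|S|\ge n-r$.
\end{theorem}

For example, one-bit shares can be perfectly private against $99\%$ of the parties while tolerating the absence of a constant fraction of them, with negligible error. They can also be perfectly private against all but $n^{1-\Omega(1)}$ parties while tolerating $\sqrt n$ absences. By~\eqref{eq:BGK}, reducing the error to zero would push both thresholds below $n/2$. Since $A\cup B$ is an error-correcting code, the scheme also withstands $r/2$ false shares, even if they are chosen by an adversary who sees all the shares.

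The two theorems match up to the value of an exponent. For $0<\rho<1$, let $\kappa(\rho)$ be the supremum of those $\kappa$ for which there are $\lfloor\kappa n\rfloor$-wise indistinguishable pairs on $\{0,1\}^n$ with $\avgD_{\lceil\rho n\rceil}\to1$ as $n\to\infty$.

\begin{corollary}
\label{cor:linear}
There is an absolute constant $c'>0$ such that, for all $0<\rho<1$,
\[
    1-(1-\rho)^{c'}\le\kappa(\rho)\le1-(1-\rho)^{1/2}.
\]
\end{corollary}

For $1\le r<n$, let $k^*(n,r)$ be the largest $k$ for which some $k$-wise indistinguishable pair on $\{0,1\}^n$ has all of its $(n-r)$-wise marginals at distance at least $1/2$.

\begin{corollary}
\label{cor:few}
For $115\le r<n$,
\[
    \tfrac12\,n^{1/2}r^{1/2}\le n-k^*(n,r)\le O\!\left(n^{1-c}r^{c}\right).
\]
\end{corollary}

We do not determine the true exponent, and we have not tried to optimise $c$. The construction is probabilistic, and we claim no efficient sharing or reconstruction algorithm for it. The upper bound is proved for one-bit shares only; whether every fixed alphabet forces a linear gap is left open.

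\paragraph{Techniques and roadmap.}
As in~\cite{Wil26}, we average a local test over the choice of observed coordinates and approximate the resulting function of the whole string by a low-degree polynomial. Without symmetry there is no Hahn expansion to truncate. Instead we write the averaged test as a quadratic form $\langle\Phi_x,L\Phi_x\rangle$. The unit vector $\Phi_x$ is essentially of degree $k_0/2$ in $x$. The matrix $L$ may be huge, but $\|L\Phi_x\|\le1$ for every $x$. This allows us to clip the spectrum of $L$ first and to truncate $\Phi_x$ afterwards.

The argument is plain linear algebra, but its ingredients come from quantum computation. Truncated vectors of this kind appear in van Dam's oracle interrogation~\cite{vanDam}, and the passage from vectors to polynomials is that of Beals et al.~\cite{BBCMW}. The map $x\mapsto\Phi_x$ is the pure-state channel, which Alrabiah and Guruswami~\cite{AG} recently used to bound the rate of codes. Our matrices are those of unambiguous state discrimination~\cite{Peres}, scaled up beyond the point at which they describe a measurement.

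For the construction, we use the standard fact that parity times a polynomial $g$ of degree less than $n-k$ is a multiple of the difference $\psi$ of two $k$-wise indistinguishable distributions. We need $g$ to have almost all of its $L^1$ mass on well separated points. It cannot have all of its mass there. In that case $\psi$ would have quadratic form zero under the adjacency matrix of the cube. This matrix has eigenvalue $n-2j$ on Fourier level $j$, so we would get $k<n/2$.

That obstruction concerns $L^2$, and we avoid it by exploiting the difference between $L^2$ and $L^1$. The square of an $L^2$ approximation is an $L^1$ approximation. Squaring a slowly varying phase doubles its degree but nearly quadruples its sensitivity to noise. Recursive composition turns this constant gain into a power, with errors controlled in the spirit of robust polynomials~\cite{Sherstov}. We then use the resulting functions as random checks, as in Gallager's codes~\cite{Gallager}. Degree and noise also part ways below $L^2$ in the counterexample of Heilman and Ivanisvili~\cite{HI} to the heat smoothing conjecture. That result concerns functions with no low-degree part, and we do not use it.

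Section~\ref{s:prelim} contains preliminaries. Section~\ref{s:smoothing} sets up the quadratic form and Section~\ref{s:upper} proves Theorem~\ref{thm:upper}. Section~\ref{s:sensitive} builds the noise sensitive polynomials and Section~\ref{s:lower} proves Theorem~\ref{thm:lower}. The corollaries are derived in Section~\ref{s:regimes}.

\section{Research Methods and Use of AI Tools}
The results and the text of this paper were produced by Claude, an AI system, taking~\cite{Wil26} as a starting point. The proofs have not been refereed or checked by machine. They rely only on the standard facts recalled in Section~\ref{s:prelim}.

\section{Preliminaries}
\label{s:prelim}

\subsection{Functions on the cube}
From now on bits take the values $\pm1$. For $S\subseteq[n]$ let $\chi_S(x):=\prod_{i\in S}x_i$. Every real or complex function on $\{\pm1\}^n$ has a unique expansion $f=\sum_S\widehat f(S)\chi_S$, and its degree is the largest $|S|$ with $\widehat f(S)\ne0$. Polynomials are real unless stated otherwise. The norms $\|f\|_1$ and $\|f\|_2$ refer to the uniform probability measure, so $\|f\|_2^2=\sum_S|\widehat f(S)|^2$. A function is Boolean if it takes values in $\{\pm1\}$, and balanced if moreover its mean is zero. For vectors and matrices, $\|\cdot\|$ is the Euclidean norm and the operator norm respectively.

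\subsection{Bounded indistinguishability}
A pair is $k$-wise indistinguishable if and only if $\E_\mu\chi_S=\E_\nu\chi_S$ for all $|S|\le k$. For $\delta>0$ we use the following routine estimate; bounds of this kind appear in~\cite{BW,HV}.

\begin{lemma}
\label{lem:delta}
If $\mu,\nu$ are $(k,\delta)$-wise indistinguishable and $P$ has degree at most $s\le k$, then
\[
    |\E_\mu P-\E_\nu P|\le2\delta\binom n{\le s}^{1/2}\|P\|_\infty.
\]
\end{lemma}

It is convenient to sample coordinates independently.

\begin{lemma}
\label{lem:binomial}
If $S$ contains each element of $[n]$ independently with probability $t/n$, then
\[
    \avgD_t(\mu,\nu)\le2\,\E_S\,\Delta(\mu_S,\nu_S).
\]
\end{lemma}

Both lemmas are proved in the appendix.

\subsection{Binomial estimates}
If $X$ is binomial with $N$ trials and mean $a>0$, then for $u\ge0$ the Chernoff and Hoeffding bounds give
\begin{equation}
\label{eq:chernoff}
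    \Pr[X\ge a+u]\le\exp\!\left(-\frac{u^2}{2(a+u)}\right),
    \qquad
    \Pr[X\ge a+u]\le\exp\!\left(-\frac{2u^2}{N}\right).
\end{equation}
If $a$ is an integer, then $\Pr[X\ge a]\ge1/2$~\cite{KB}. We also use $\binom n{\le j}\le(en/j)^j$ for $1\le j\le n$.

\subsection{Noise sensitivity}
For $p\in[0,1]$, a \emph{$p$-noisy pair} $(z,z')$ consists of a uniform string $z$ and the string $z'$ obtained by flipping each bit of $z$ independently with probability $p$. For Boolean $F$ we have (see~\cite{ODonnell})
\begin{equation}
\label{eq:NS}
    \NS_p(F):=\Pr[F(z)\ne F(z')]
    =\frac12-\frac12\sum_S\widehat F(S)^2(1-2p)^{|S|}.
\end{equation}

\section{Erasure smoothing}
\label{s:smoothing}
Fix $\rho\in(0,1]$. Given $x\in\{\pm1\}^n$, form $y\in\{-1,1,*\}^n$ by keeping each coordinate with probability $\rho$ and replacing it by $*$ otherwise, independently. Let $W(y\mid x)$ be the probability of obtaining $y$. A \emph{test} is a function $T:\{-1,1,*\}^n\to[-1,1]$, and its smoothing is
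\[
    \overline T(x):=\sum_yW(y\mid x)\,T(y).
\]
This operation plays the role that hypergeometric sampling plays in~\cite{Wil26}. In this section we represent $\overline T$ as a quadratic form.

\subsection{One coordinate}
Put
\begin{equation}
\label{eq:tau}
    \tau:=\frac{1-\sqrt{1-\rho}}2,
    \qquad
    \phi_b:=\bigl(\sqrt{1-\tau},\;b\sqrt\tau\bigr)^{\mathsf T}\in\mathbb R^2
    \quad\text{for }b=\pm1.
\end{equation}
These are unit vectors, and $\langle\phi_1,\phi_{-1}\rangle^2=(1-2\tau)^2=1-\rho$. Define three symmetric matrices by
\[
    K_b:=I-\phi_{-b}\phi_{-b}^{\mathsf T}\quad\text{for }b=\pm1,
    \qquad
    K_*:=I-K_1-K_{-1}.
\]
In general $K_*$ is not positive semidefinite. On each of the vectors $\phi_1$ and $\phi_{-1}$, however, the three matrices act like complementary orthogonal projections.

\begin{lemma}
\label{lem:one}
For $b=\pm1$, the vectors $K_b\phi_b$, $K_*\phi_b$ and $K_{-b}\phi_b$ are pairwise orthogonal and sum to $\phi_b$. Their squared norms are $\rho$, $1-\rho$ and $0$, respectively.
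\end{lemma}

\begin{proof}
We have $K_{-b}\phi_b=\phi_b-\phi_b=0$, and hence $K_*\phi_b=(I-K_b)\phi_b$. The matrix $I-K_b$ is the orthogonal projection onto the line spanned by $\phi_{-b}$. So $K_*\phi_b$ is orthogonal to $K_b\phi_b$ and has squared norm $\langle\phi_b,\phi_{-b}\rangle^2=1-\rho$. The remaining squared norm is then $\rho$.
\end{proof}

\subsection{Tests as quadratic forms}
For $x\in\{\pm1\}^n$, $y\in\{-1,1,*\}^n$ and a test $T$, define
\[
    \Phi_x:=\phi_{x_1}\otimes\cdots\otimes\phi_{x_n},
    \qquad
    K_y:=K_{y_1}\otimes\cdots\otimes K_{y_n},
    \qquad
    L_T:=\sum_yT(y)K_y.
\]
The matrix $L_T$ is real and symmetric, and it does not depend on $x$.

\begin{lemma}
\label{lem:form}
For every test $T$ and every $x$,
\[
    \langle\Phi_x,L_T\Phi_x\rangle=\overline T(x)
    \qquad\text{and}\qquad
    \|L_T\Phi_x\|\le1.
\]
\end{lemma}

\begin{proof}
Fix $x$. Inner products of tensor products factor over the coordinates. So by Lemma~\ref{lem:one}, the vectors $K_y\Phi_x$ are pairwise orthogonal, sum to $\Phi_x$, and satisfy $\|K_y\Phi_x\|^2=W(y\mid x)$. Therefore
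\[
    \langle\Phi_x,L_T\Phi_x\rangle=\sum_yT(y)W(y\mid x),
    \qquad
    \|L_T\Phi_x\|^2=\sum_yT(y)^2W(y\mid x)\le1.
\]
\end{proof}

\section{Proof of Theorem~\ref{thm:upper}}
\label{s:upper}

\subsection{Approximating smoothed tests}

\begin{lemma}
\label{lem:approx}
Let $s\ge0$ be an integer and let $\beta:=\Pr[\operatorname{Bin}(n,\tau)>s/2]$. For every test $T$ and every $\Lambda>0$, there is a polynomial $P$ of degree at most $s$ such that
\[
    \|P\|_\infty\le\Lambda
    \qquad\text{and}\qquad
    \|\overline T-P\|_\infty\le\frac1{4\Lambda}+2\Lambda\sqrt\beta.
\]
\end{lemma}

\begin{proof}
Write $L:=L_T$. Let $\widetilde L$ have the same eigenvectors as $L$, with each eigenvalue $u$ replaced by the nearest point $\widetilde u$ of $[-\Lambda,\Lambda]$. Then $\widetilde L$ is symmetric and $\|\widetilde L\|\le\Lambda$. Since $(|u|-2\Lambda)^2\ge0$,
\[
    |u-\widetilde u|=\max\{0,|u|-\Lambda\}\le\frac{u^2}{4\Lambda}.
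\]
Expanding $\Phi_x$ in an orthonormal eigenbasis of $L$ and applying Lemma~\ref{lem:form}, we get
\begin{equation}
\label{eq:clip}
    \bigl|\overline T(x)-\langle\Phi_x,\widetilde L\Phi_x\rangle\bigr|
    \le\frac{\|L\Phi_x\|^2}{4\Lambda}
    \le\frac1{4\Lambda}.
\end{equation}

Index the standard basis of $(\mathbb R^2)^{\otimes n}$ by the sets $U\subseteq[n]$, so that
\[
    \Phi_x=\sum_{U}\sqrt{\tau^{|U|}(1-\tau)^{n-|U|}}\;\chi_U(x)\,e_U.
\]
Let $\Psi_x$ be the part of this sum with $|U|\le s/2$. For every $x$ we have $\|\Psi_x\|\le1$ and $\|\Phi_x-\Psi_x\|^2=\beta$. Set
\[
    P(x):=\langle\Psi_x,\widetilde L\Psi_x\rangle.
\]
This is a linear combination of products $\chi_U\chi_{U'}$ with $|U|,|U'|\le s/2$. So it has degree at most $s$, and it is bounded by $\Lambda$. Finally, because $\widetilde L$ is symmetric,
\[
    \bigl|\langle\Phi_x,\widetilde L\Phi_x\rangle-P(x)\bigr|
    =\bigl|\langle\Phi_x-\Psi_x,\widetilde L(\Phi_x+\Psi_x)\rangle\bigr|
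    \le2\Lambda\sqrt\beta.
\]
Adding this to~\eqref{eq:clip} proves the lemma.
\end{proof}

\subsection{Bounding the statistical distance}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
Take $\rho:=t/n$, so that $\tau n=k_0/2$ by~\eqref{eq:tau}. For $y\in\{-1,1,*\}^n$ with set of unerased coordinates $S$, let $T(y)$ be the sign of $\mu_S(y_S)-\nu_S(y_S)$. With $S$ distributed as in Lemma~\ref{lem:binomial},
\[
    \E_\mu\overline T-\E_\nu\overline T=2\,\E_S\,\Delta(\mu_S,\nu_S).
\]
Replace $\overline T$ by the polynomial of Lemma~\ref{lem:approx} and apply Lemma~\ref{lem:delta}. For every $\Lambda>0$, this gives
\[
    \E_S\,\Delta(\mu_S,\nu_S)
    \le\frac1{4\Lambda}
    +\Lambda\left(2\sqrt\beta+\delta\binom n{\le s}^{1/2}\right).
\]
The infimum over $\Lambda$ is the square root of the expression in parentheses. By Lemma~\ref{lem:binomial},
\[
    \avgD_t(\mu,\nu)\le2\sqrt2\,\beta^{1/4}+2\sqrt\delta\,\binom n{\le s}^{1/4}.
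\]
The first bound in~\eqref{eq:chernoff}, with $a=k_0/2$ and $u=(s-k_0)/2$, gives $\beta\le\exp(-(s-k_0)^2/(4s))$. The theorem follows.
\end{proof}

\section{Noise sensitive polynomials of low degree}
\label{s:sensitive}
By~\eqref{eq:NS}, a Boolean function whose noise sensitivity at rate $p$ is close to $1/2$ needs degree $\Omega(1/p)$ to be approximated in $L^2$. We show that a smaller power of $1/p$ can suffice in $L^1$. Throughout, fix
\[
    m:=150003,
\]
which is odd and divisible by $3$.

\begin{proposition}
\label{prop:sensitive}
For every $0<p\le1/2$, there are a balanced Boolean function $F$ and a polynomial $P$, on a common cube, such that
\[
    \deg P\le m^2p^{-39/40},
    \qquad
    \|F-P\|_1\le m^{-2},
    \qquad
    \NS_{p'}(F)\ge0.49\quad\text{for all }p'\in[p,1].
\]
\end{proposition}

\subsection{A base function}
For $y\in\{\pm1\}^m$, define
\begin{equation}
\label{eq:h}
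    h(y):=\sqrt2\,\sin\!\Bigl(\frac\pi4\sum_{j=1}^my_j\Bigr)
    =\sqrt2\,\operatorname{Im}\prod_{j=1}^m\frac{1+\mathrm iy_j}{\sqrt2}.
\end{equation}
The sum $\sum_jy_j$ is an odd integer, so $h$ is Boolean. It satisfies $h(-y)=-h(y)$, so it is balanced. By the product formula, $\widehat h(S)^2=2^{1-m}$ when $|S|$ is odd, and $\widehat h(S)=0$ otherwise. Thus nearly all of the Fourier weight of $h$ lies near level $m/2$. Nevertheless, degree $m/3$ is enough in $L^1$.

\begin{lemma}
\label{lem:base}
There is a polynomial $q$ of degree at most $m/3$ with $\|h-q\|_1\le m^{-4}/2$.
\end{lemma}

\begin{proof}
Let
\[
    G(y):=\prod_{j=1}^me^{\mathrm i\pi y_j/8}
    =\prod_{j=1}^m\Bigl(\cos\frac\pi8+\mathrm iy_j\sin\frac\pi8\Bigr),
\]
so that $|G|=1$ and $h=\sqrt2\operatorname{Im}(G^2)$. We have $|\widehat G(S)|^2=\sigma^{|S|}(1-\sigma)^{m-|S|}$, where
\[
    \sigma=\sin^2\frac\pi8=0.1464\ldots<\frac16-\frac1{50}.
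\]
Let $G_0$ be the part of $G$ of degree at most $m/6$. By~\eqref{eq:chernoff},
\[
    \|G-G_0\|_2^2=\Pr[\operatorname{Bin}(m,\sigma)>m/6]\le e^{-2m/2500}.
\]
Take $q:=\sqrt2\operatorname{Im}(G_0^2)$, which has degree at most $m/3$. By Cauchy--Schwarz,
\[
    \|h-q\|_1\le\sqrt2\,\|G-G_0\|_2\,\|G+G_0\|_2\le2\sqrt2\,e^{-m/2500}<3e^{-60}.
\]
This is less than $m^{-4}/2$, because $m<e^{12}$.
\end{proof}

\subsection{Composition}
For Boolean $F$, write $h\circ F$ for the function $h(F(x^1),\dots,F(x^m))$ of $m$ disjoint blocks of variables. A single approximation of fixed accuracy would deteriorate under repeated composition, so we carry approximations of every accuracy. Call $F$ \emph{$D$-approximable} if, for every integer $j\ge1$, there is a polynomial $P_j$ with
\[
    \deg P_j\le jD
    \qquad\text{and}\qquad
    \|F-P_j\|_1\le m^{-2j}.
\]

\begin{lemma}
\label{lem:substitute}
Let $F$ be balanced and $D$-approximable, and let $u$ be a multilinear polynomial of degree at most $d$ in $m$ variables. For every integer $J\ge0$, the function $u(F(x^1),\dots,F(x^m))$ is within $16\,m^{-J-1}\|u\|_1$ in $L^1$ of a polynomial of degree at most $(d+J)D$.
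\end{lemma}

\begin{proof}
For $S\subseteq[m]$, let $\partial_Su$ be the mixed partial derivative of $u$ in the variables of $S$. It does not depend on those variables. It has degree at most $d-|S|$, and it vanishes if $|S|>d$. On the cube it is the average of $\chi_Su$ over the variables in $S$, so $\|\partial_Su\|_1\le\|u\|_1$. For real vectors $a,b$, multilinearity gives
\begin{equation}
\label{eq:taylor}
    u(a+b)=\sum_{S\subseteq[m]}\partial_Su(a)\prod_{i\in S}b_i.
\end{equation}

Put $\mathbf F:=(F(x^1),\dots,F(x^m))$ and $\mathbf P:=(P_1(x^1),\dots,P_1(x^m))$. Since $F$ is balanced, $\mathbf F$ is uniform on $\{\pm1\}^m$. Applying~\eqref{eq:taylor} to $\partial_Su$ gives
\[
    \partial_Su(\mathbf P)
    =\sum_{S'\subseteq[m]\setminus S}\partial_{S\cup S'}u(\mathbf F)\prod_{i\in S'}(P_1-F)(x^i).
\]
The factors of each term depend on disjoint sets of blocks, so their $L^1$ norms multiply. Hence
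\begin{equation}
\label{eq:derivative}
    \|\partial_Su(\mathbf P)\|_1\le(1+m^{-2})^m\|u\|_1\le2\|u\|_1.
\end{equation}

For $j\ge1$ let $R_j:=P_{j+1}-P_j$. Then $\deg R_j\le(j+1)D$ and $\|R_j\|_1\le2m^{-2j}$. Moreover $F=P_1+\sum_{j\ge1}R_j$, and the series converges absolutely at each point of the cube. For $\mathbf j\in\mathbb Z_{\ge0}^m$, let $S(\mathbf j):=\{i:j_i\ge1\}$ and $|\mathbf j|:=\sum_ij_i$. Applying~\eqref{eq:taylor} with $a=\mathbf P$ and $b=\mathbf F-\mathbf P$ gives
\[
    u(\mathbf F)=\sum_{\mathbf j}\partial_{S(\mathbf j)}u(\mathbf P)\prod_{i\in S(\mathbf j)}R_{j_i}(x^i).
\]
A nonzero term of this sum has degree at most
\[
    (d-|S(\mathbf j)|)D+\sum_{i\in S(\mathbf j)}(j_i+1)D=(d+|\mathbf j|)D.
\]
Keep the terms with $|\mathbf j|\le J$. Once more the factors of each term depend on disjoint sets of blocks. So by~\eqref{eq:derivative}, the discarded terms have total $L^1$ norm at most
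\[
\begin{aligned}
    2\|u\|_1\sum_{|\mathbf j|\ge J+1}\;\prod_{i\in S(\mathbf j)}2m^{-2j_i}
    &\le2\|u\|_1\,m^{-J-1}\sum_{\mathbf j}\;\prod_{i\in S(\mathbf j)}2m^{-j_i}\\
    &=2\|u\|_1\,m^{-J-1}\Bigl(1+\frac2{m-1}\Bigr)^m\\
    &\le16\,m^{-J-1}\|u\|_1.
\end{aligned}
\]
\end{proof}

\begin{lemma}
\label{lem:compose}
If $F$ is balanced and $D$-approximable, then $h\circ F$ is balanced and $(m/3+2)D$-approximable.
\end{lemma}

\begin{proof}
The vector $\mathbf F$ is uniform, so $h\circ F=h(\mathbf F)$ is balanced. Fix $j\ge1$. We apply Lemma~\ref{lem:substitute} with $J=2j$.

If $j\ge3$, take $u=h$ and $d=m$. The degree is at most $(m+2j)D\le j(m/3+2)D$. The error is at most $16m^{-2j-1}\le m^{-2j}$.

If $j\le2$, take $u$ to be the multilinear form of the polynomial $q$ of Lemma~\ref{lem:base}, so that $\|u\|_1\le2$. The degree is at most $(m/3+2j)D\le j(m/3+2)D$. Since $\mathbf F$ is uniform, $\|h(\mathbf F)-q(\mathbf F)\|_1=\|h-q\|_1$. So the error is at most $m^{-4}/2+32m^{-2j-1}\le m^{-2j}$.
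\end{proof}

\subsection{Proof of Proposition~\ref{prop:sensitive}}
Let $F_0(x):=x$ on one bit, and let $F_{\ell+1}:=h\circ F_\ell$. Each level multiplies the approximating degree by about $m/3$. The next lemma, proved in the appendix, reflects the fact that each level multiplies a small noise sensitivity by nearly $m/2$.

\begin{lemma}
\label{lem:NS}
If $0<p\le1/2$ and $(0.45m)^{\ell-1}p\ge1$, then $\NS_{p'}(F_\ell)\ge0.49$ for all $p'\in[p,1]$.
\end{lemma}

\begin{proof}[Proof of Proposition~\ref{prop:sensitive}]
Take the least $\ell$ allowed by Lemma~\ref{lem:NS}, and let $F:=F_\ell$. By minimality, $(0.45m)^\ell\le m^2/p$. The function $F_0$ is balanced and $1$-approximable. So by Lemma~\ref{lem:compose}, $F$ is balanced and is within $m^{-2}$ in $L^1$ of a polynomial of degree at most $(m/3+2)^\ell$.

We have $\ln(m/3+2)<10.83$ and $\frac{39}{40}\ln(0.45m)>10.84$. Therefore
\[
    (m/3+2)^\ell\le(0.45m)^{39\ell/40}\le m^2p^{-39/40}.
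\]
\end{proof}

\section{Proof of Theorem~\ref{thm:lower}}
\label{s:lower}
We multiply together many random polynomials. Each behaves like twice the indicator function of a constraint that half of all strings satisfy. For every scale $w\le r$ we include enough constraints to separate strings at distance about $w$, which takes roughly $w\log(n/w)$ of them. Parity checks would each cost degree about $n/w$, so even one scale would exceed the budget $n$. The checks supplied by Proposition~\ref{prop:sensitive} cost only $O((n/w)^{39/40})$.

\subsection{A random check}

\begin{lemma}
\label{lem:check}
For every integer $1\le w\le n/2$, there are a number $a_w>0$ and a random polynomial $Q$ on $\{\pm1\}^n$, of degree at most $m^2(n/w)^{39/40}$, such that:
\begin{enumerate}
\item $\E|Q(x)|=a_w$ for every $x$;
\item $\E\sqrt{|Q(x)Q(x')|}\le a_w$ for all $x,x'$;
\item $\E\sqrt{|Q(x)Q(x')|}\le e^{-1/2}a_w$ if $x$ and $x'$ differ in at least $w$ positions.
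\end{enumerate}
\end{lemma}

\begin{proof}
Take $F$ and $P$ from Proposition~\ref{prop:sensitive} with $p=w/n$, and let $v$ be their number of variables. Choose indices $i_1,\dots,i_v\in[n]$ and signs $\xi_1,\dots,\xi_v$ uniformly and independently. Put
\[
    z(x):=(\xi_1x_{i_1},\dots,\xi_vx_{i_v}),
    \qquad
    Q(x):=1+P(z(x)).
\]
Then $\deg Q\le\deg P$. For fixed $x$ the string $z(x)$ is uniform. So (1) holds with
\[
    a_w:=\|1+P\|_1\ge\|1+F\|_1-m^{-2}=1-m^{-2}.
\]
Item (2) follows from (1) by Cauchy--Schwarz.

For (3), suppose that $x$ and $x'$ differ in a fraction $p'\ge w/n$ of their positions. The indices were drawn independently, so $(z,z'):=(z(x),z(x'))$ is exactly a $p'$-noisy pair. Let $f_1:=\sqrt{1+F}$ and $f_2:=\sqrt{|1+P|}$. Since $F$ is balanced, $\|f_1\|_2=1$ and
\[
    \E f_1(z)f_1(z')=2\Pr[F(z)=F(z')=1]=1-\NS_{p'}(F)\le0.51.
\]
The inequality $(\sqrt a-\sqrt b)^2\le|a-b|$ gives $\|f_1-f_2\|_2^2\le\|F-P\|_1\le m^{-2}$. By Cauchy--Schwarz,
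\[
    \E\sqrt{|Q(x)Q(x')|}=\E f_2(z)f_2(z')\le0.51+\frac2m+\frac1{m^2}<0.6<e^{-1/2}a_w.
\]
\end{proof}

\subsection{A polynomial concentrated on its peaks}
For a function $g$ on $\{\pm1\}^n$, call $x$ an \emph{$r$-peak} if $|g(x)|>|g(x')|$ for every $x'\ne x$ within Hamming distance $r$ of $x$. Two distinct $r$-peaks must differ in more than $r$ positions.

\begin{lemma}
\label{lem:peaks}
Let $c=1/80$. There is an absolute constant $C\ge2$ such that, for all integers $1\le r\le n/2$, some polynomial $g$ on $\{\pm1\}^n$ of degree less than $Cn^{1-c}r^c$ satisfies
\[
    \sum_{x\text{ not an $r$-peak}}|g(x)|<2^{-n^c-1}\sum_x|g(x)|.
\]
\end{lemma}

\begin{proof}
Let $\lambda:=n^c+1$, and let $w$ range over the powers of two with $1\le w\le r$. For each $w$ draw
\[
    N_w:=\bigl\lceil6w\ln(en/w)+2\lambda\bigr\rceil
\]
polynomials from Lemma~\ref{lem:check}, with all draws independent. Let $g$ be the product of all these polynomials.

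We first bound the degree. We have $N_w\le7w\ln(en/w)+4n^c$ and $39/40=1-2c$. Hence
\[
    \deg g
    \le7m^2n\sum_w\Bigl(\frac wn\Bigr)^{2c}\ln\frac{en}w
    +4m^2n^{1-c}\sum_ww^{-(1-2c)}.
\]
The function $u^c\ln(e/u)$ is bounded on $(0,1]$, and $w$ runs through a geometric progression. So the first sum is $O((r/n)^c)$ and the second is $O(1)$. Thus $\deg g<Cn^{1-c}r^c$ for a suitable absolute constant $C\ge2$.

Next we bound the mass outside the peaks. By independence, $\E|g(x)|=Z:=\prod_wa_w^{N_w}>0$ for every $x$. Suppose that the Hamming distance $\operatorname{dist}(x,x')$ lies in $[w,2w)$. Apply item (3) of Lemma~\ref{lem:check} to the factors of scale $w$, and item (2) to all other factors. This gives
\[
    \E\sqrt{|g(x)g(x')|}\le Ze^{-N_w/2}\le Z\,(en/w)^{-3w}e^{-\lambda}.
\]
For fixed $x$ there are at most $\binom n{\le2w}\le(en/w)^{2w}$ such strings $x'$. The intervals $[w,2w)$ cover $\{1,\dots,r\}$, so
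\[
    \sum_{1\le\operatorname{dist}(x,x')\le r}\E\sqrt{|g(x)g(x')|}
    \le Ze^{-\lambda}\sum_we^{-w}<Ze^{-\lambda}.
\]
If $x$ is not an $r$-peak, then some $x'$ in this sum has $|g(x')|\ge|g(x)|$. For that $x'$ we have $|g(x)|\le\sqrt{|g(x)g(x')|}$. Summing over $x$ gives
\[
    \E\sum_{x\text{ not an $r$-peak}}|g(x)|<2^nZe^{-\lambda}=e^{-\lambda}\,\E\sum_x|g(x)|.
\]
Some outcome of the random choices therefore satisfies this strict inequality without the expectations. Since $e^{-\lambda}\le2^{-n^c-1}$, the lemma follows.
\end{proof}

\subsection{The two distributions}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Let $C$ be the constant of Lemma~\ref{lem:peaks}. The hypothesis on $k$ implies $(r/n)^c\le1/C\le1/2$, so $r\le n/2$. Let $g$ be the polynomial given by that lemma. It is nonzero because the inequality there is strict. Define
\[
    \psi:=\chi_{[n]}\,g.
\]
If $|S|\le k$, then $n-|S|>\deg g$, and so
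\begin{equation}
\label{eq:orth}
    \sum_x\psi(x)\chi_S(x)=\sum_xg(x)\chi_{[n]\setminus S}(x)=0.
\end{equation}
The case $S=\emptyset$ shows that the positive and negative parts of $\psi$ each have total mass $H:=\frac12\sum_x|g(x)|$. Thus
\[
    \mu(x):=\frac{\max\{\psi(x),0\}}H,
    \qquad
    \nu(x):=\frac{\max\{-\psi(x),0\}}H
\]
are probability distributions. Their difference is $\psi/H$, so by~\eqref{eq:orth} they are $k$-wise indistinguishable.

Let $A$ be the set of $r$-peaks of $g$ at which $\psi>0$, and let $B$ be the set of those at which $\psi<0$. These sets are disjoint, and distinct strings of $A\cup B$ differ in more than $r$ positions. By Lemma~\ref{lem:peaks}, both $1-\mu(A)$ and $1-\nu(B)$ are at most $2^{-n^c-1}\cdot2H/H=2^{-n^c}$.

Finally, if $|S|\ge n-r$, then the projections of $A$ and $B$ to $S$ are disjoint. The test that accepts the projection of $A$ then has advantage at least $1-2\cdot2^{-n^c}$.
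\end{proof}

\section{Common parameter regimes}
\label{s:regimes}

\subsection{$t$ a constant fraction of $n$}

\begin{proof}[Proof of Corollary~\ref{cor:linear}]
Let $t=\lceil\rho n\rceil$, so that $k_0/n\to1-\sqrt{1-\rho}$. If $\kappa>1-\sqrt{1-\rho}$ and $k=\lfloor\kappa n\rfloor$, then $k-k_0=\Omega(n)$. Theorem~\ref{thm:upper} with $s=k$ and $\delta=0$ gives $\avgD_t=e^{-\Omega(n)}$. This proves the upper bound.

For the lower bound, put $\eta:=1-\rho$ and $\eta_0:=(2C)^{-2/c}$. If $\eta\le\eta_0$, then Theorem~\ref{thm:lower} with $r=\lceil\eta n\rceil$ gives
\[
    \kappa(\rho)\ge1-C\eta^c\ge1-\eta^{c/2}.
\]

Now suppose that $\eta>\eta_0$. Let $a:=\lceil\ln(2/\eta_0)/\rho\rceil$ and $n':=\lfloor n/a\rfloor$. For large $n$, apply Theorem~\ref{thm:lower} on $n'$ bits with $r=\lfloor\eta_0n'\rfloor$ and $k=\lfloor n'/2\rfloor$. This is allowed because $C\eta_0^c\le1/2$. Repeat each bit $a$ times and pad with constant bits to length $n$. The new pair is still $k$-wise indistinguishable.

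A uniformly random $t$-set avoids $j$ given positions with probability
\[
    \pi_j=\prod_{i=0}^{j-1}\frac{n-t-i}{n-i}.
\]
The factors decrease with $i$. So for large $n$ we have $\pi_a\le\eta^a\le\eta_0/2$ and $\pi_{2a}\le\pi_a^2$. The number of original bits with no copy in the set therefore has mean at most $\eta_0n'/2$ and variance at most $n'$. By Chebyshev's inequality it is at most $r$ with probability $1-o(1)$. Hence $\avgD_t\to1$, and
\[
    \kappa(\rho)\ge\frac1{2a}\ge\frac{\rho}{2(1+\ln(2/\eta_0))}.
\]
In this case we also have $1-\eta^{c'}\le c'\ln(1/\eta)\le c'\rho/\eta_0$. So a sufficiently small absolute constant $c'\le c/2$ works in both cases.
\end{proof}

\subsection{$t$ approaching $n$}

\begin{proof}[Proof of Corollary~\ref{cor:few}]
For $t=n-r$ we have $k_0=n-\sqrt{nr}$. If $n-\frac12\sqrt{nr}\le k\le n$, then Theorem~\ref{thm:upper} with $s=k$ and $\delta=0$ gives
\[
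    \avgD_{n-r}\le3e^{-r/64}<\frac12
\]
for $r\ge115$. This proves the first inequality.

If $Cn^{1-c}r^c>n$, the second inequality holds because $k^*(n,r)\ge0$. Otherwise $n^c\ge C\ge2$. Theorem~\ref{thm:lower} with $k=\lfloor n-Cn^{1-c}r^c\rfloor$ then gives a pair whose $(n-r)$-wise marginals are all at distance at least $1-2^{1-n^c}\ge1/2$.
\end{proof}

\appendix
\section{Technical lemmas}

\subsection{Proof of Lemma~\ref{lem:delta}}
\begin{proof}
For $|S|\le k$, the function $\chi_S$ is bounded by $1$ and depends only on the coordinates in $S$. So $|\E_\mu\chi_S-\E_\nu\chi_S|\le2\delta$. By Cauchy--Schwarz and Parseval's identity,
\[
    |\E_\mu P-\E_\nu P|
    \le2\delta\sum_{|S|\le s}|\widehat P(S)|
    \le2\delta\binom n{\le s}^{1/2}\|P\|_2,
\]
and $\|P\|_2\le\|P\|_\infty$.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:binomial}}
\begin{proof}
Deleting coordinates cannot increase statistical distance. Also, a uniformly random $t$-subset of a uniformly random $j$-set is a uniformly random $t$-set. Hence $\avgD_j\ge\avgD_t$ for $j\ge t$. Conditioned on its size, $S$ is uniform, so
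\[
    \E_S\,\Delta(\mu_S,\nu_S)\ge\Pr[|S|\ge t]\cdot\avgD_t(\mu,\nu).
\]
The size $|S|$ is binomial with integer mean $t$, so $\Pr[|S|\ge t]\ge1/2$.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:NS}}
\begin{proof}
Substituting the Fourier coefficients of $h$ into~\eqref{eq:NS} gives, for every $\theta\in[0,1]$,
\[
    \NS_\theta(h)=\frac{1-(1-\theta)^m+\theta^m}2\ge\frac{1-e^{-m\theta}}2.
\]
Fix $p'\in[p,1]$ and let $p_j:=\NS_{p'}(F_j)$, so that $p_0=p'$. If $(z,z')$ is a $p'$-noisy pair, then $F_j(z)$ and $F_j(z')$ are uniform bits that disagree with probability $p_j$. They therefore form a $p_j$-noisy pair of bits. The $m$ blocks of $F_{j+1}$ are independent, so
\[
    p_{j+1}=\NS_{p_j}(h)\ge\frac{1-e^{-mp_j}}2\ge\min\{0.45\,mp_j,\;0.09\}.
\]
The last step uses that $1-e^{-u}$ is increasing and is at least $0.9u$ for $0\le u\le0.2$.

By induction, $p_j\ge\min\{(0.45m)^jp,\,0.09\}$. Thus $p_{\ell-1}\ge0.09$, and so
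\[
    p_\ell\ge\frac{1-e^{-0.09m}}2\ge0.49.
\]
\end{proof}

\end{document}
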